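\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\PI}{\partial_\infty}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$H$-Hypersurfaces in Hyperbolic Space]{$H$-Hypersurfaces in Hyperbolic Space: Ribbon Embeddings and a Genus Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $|H|$ below an explicit constant $H_0(n)$, we show that a properly embedded hypersurface is isotopic to a minimizing $H$-hypersurface of $\BH^{n+1}$ if and only if it is ribbon. The proof rests on a handle principle at infinity, whose range is sharp; $H_0(2)=0.6522\ldots$. We also show that for $13/15\le H<1$ an open surface can be properly embedded in $\BH^3$ as a minimizing $H$-surface if and only if it is planar. This corrects a theorem of Coskunuzer.
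\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topology of complete hypersurfaces of constant mean curvature $H$ in hyperbolic space. Anderson \cite{An} solved the asymptotic Plateau problem for $H=0$, and Hardt and Lin \cite{HL} studied its solutions near infinity. Tonegawa \cite{To} and Alencar and Rosenberg \cite{AR} solved it for $|H|<1$. These existence theorems do not prescribe the topology of the solution.

De Oliveira and Soret \cite{OS} realized all finite orientable topological types by stable minimal surfaces in $\BH^3$, and studied the isotopy type in some cases. Mart\'{\i}n and White \cite{MW} proved Ros's conjecture by realizing every open orientable surface as a properly embedded area minimizing surface. The main theorem of Coskunuzer \cite{Co} asserts the same for minimizing $H$-surfaces, for every $0\le H<1$.

We show that this last assertion is false when $H$ is close to $1$. We then strengthen it in a range that is sharp for the bridge principle, by prescribing the embedding as well as the surface, in every dimension.

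Call two properly embedded hypersurfaces \emph{equivalent} if a diffeomorphism of the ambient spaces takes one to the other. This is ambient isotopy up to a reflection. Let $M=\partial P\subset\BR^{n+1}$ be smooth and properly embedded, where $P$ is the side containing the origin. We say that $M$ is in \emph{ribbon position} if the distance to the origin is a Morse function on $M$ with no local maximum. The position is \emph{one-sided} if the radial vector points out of $P$ at every critical point. A hypersurface is \emph{(one-sided) ribbon} if it is equivalent to one in such a position. It may be disconnected or have infinite topology.

Let $H_0(n)\in(0,1)$ be the unique zero of
\begin{equation}\label{width}
w_n(H)=\int_0^1\frac{\theta\,dz}{\sqrt{1-\theta^2}},\qquad \theta=(1+H)z^n-H .
\end{equation}
We write $H_0=H_0(2)=0.6522\ldots$. Our main result is the following.

\begin{thm}\label{main}
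Let $n\ge2$ and $|H|<H_0(n)$. A properly embedded hypersurface of $\BR^{n+1}$ is equivalent to a smooth minimizing $H$-hypersurface of $\BH^{n+1}$ if and only if it is ribbon.

In particular, for $|H|<H_0$ every open orientable surface can be properly embedded in $\BH^3$ as a minimizing $H$-surface. This can be done in every isotopy class that contains a properly embedded surface with mean curvature in $[-1,1]$.
\end{thm}

To our knowledge the classification is new even for $H=0$ and $n=2$. The hypersurfaces are smooth also for $n\geq 7$, where minimizers can be singular. One-sided hypersurfaces are realized in the whole range.

\begin{thm}\label{planar}
Let $n\ge 2$ and $|H|<1$. Every one-sided ribbon hypersurface is equivalent to a minimizing $H$-hypersurface of $\BH^{n+1}$. In particular, every connected open set $U\subsetneq S^n$ is diffeomorphic to one.
\end{thm}

For example, this applies to the Whitehead manifold in $\BH^4$, and to the exotic $\BR^4$'s that are open subsets of $\BR^4$ in $\BH^5$. In $\BH^3$, with $H$ close to $1$, the converse holds.

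\begin{thm}\label{obstruction}
Let $13/15\le H<1$. Every connected, properly embedded, stable $H$-surface in $\BH^3$ is one-sided ribbon and has genus zero.
\end{thm}

Minimizing $H$-surfaces are stable, and open orientable surfaces of genus zero are planar domains. So we obtain the exact class of surfaces for which the statement of \cite{Co} holds.

\begin{cor}
For a connected open surface $S$ the following are equivalent:
\begin{enumerate}
\item $S$ embeds properly in $\BH^3$ as a minimizing $H$-surface for every $H\in[0,1)$;
\item it does so for some $H\in[13/15,1)$;
\item $S$ is planar.
\end{enumerate}
\end{cor}

We do not decide whether positive genus occurs for $H_0\le H<13/15$.

The construction attaches thin handles at infinity, one for each critical point. Its plan, including the blow-up to strips and skillets, is that of \cite{MW}, and we restore uniqueness after each step by the countability argument used in \cite{Co}. What we add is the treatment of handles of every index, the control of the embedding by a transverse vector field, and the threshold $H_0(n)$. The link between ribbon surfaces and minimal surfaces goes back to Hass \cite{Ha} in the $4$-ball, and handle attachment under a mean curvature condition to Lawson and Michelsohn \cite{LM}. Theorem \ref{obstruction} follows from an explicit curvature estimate, proved in the manner of the gradient estimate of Cheng and Yau \cite{CY}.

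Section 2 collects the basic facts. We prove the handle principle in Section 3, Theorems \ref{main} and \ref{planar} in Section 4, and Theorem \ref{obstruction} in Section 5. Section 6 contains final remarks, and the appendix analyzes the blow-up models.

\section{Preliminaries}

Throughout, $n\ge2$ and $|H|<1$. Mean curvature is the average of the principal curvatures, and is positive on the boundary of a ball. We write $\PI$ for the set of accumulation points on the sphere at infinity $S^n$.

\begin{defn}
A set $E\subset\BH^{n+1}$ of locally finite perimeter is \emph{$H$-minimizing} if no compactly supported change decreases $\Per-nH\Vol$. We take $E$ open, with $\partial E$ the support of its perimeter measure. If $\partial E$ is smooth, it is a \emph{minimizing $H$-hypersurface}.
\end{defn}

The complement $E^c=\BH^{n+1}\setminus\overline E$ is then $(-H)$-minimizing. Compact pieces of $\partial E$ also minimize among all hypersurfaces with the same boundary, which is the definition in \cite{Co}. Indeed, such a competitor is the boundary of an integer valued function that agrees with $1_E$ outside a compact set. Decompose this function into level sets, and use $\Per\ge n\Vol$ for bounded sets.

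We use three standard facts; see \cite{Ma,Mo} for the first two.

\smallskip
\noindent{\bf (R1)} A sequence of $H_i$-minimizing sets, with $H_i\to H$, subconverges to an $H$-minimizing set. The sets and their boundaries converge locally in the Hausdorff sense, and smoothly near regular points of the limit. The metrics may also vary, if they converge smoothly.

\smallskip
\noindent{\bf (R2)} A boundary point of a minimizing set is regular if the boundary is a Lipschitz graph near it, or is touched there from one side by a smooth hypersurface. Hence the strong maximum principle holds in this form: if $E$ and $F$ are nested $H$-minimizing sets and $\partial F$ is smooth, then every component of $\partial F$ that meets $\partial E$ lies in $\partial E$.

\smallskip
\noindent{\bf (R3)} A properly embedded $H$-hypersurface has at least two points at infinity. (Otherwise a sweep by the caps $C_{-H'}(B)$ defined below, with $|H|<H'<1$, would violate the maximum principle.)

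\begin{lem}\label{compare}
Let $E$ be $H$-minimizing and $F$ be $H'$-minimizing, with $E\setminus F$ bounded. If $H<H'$, or if $H=H'$ and both boundaries are smooth, then $E\subset F$.
\end{lem}

\begin{proof}
Compare $E$ with $E\cap F$ and $F$ with $E\cup F$, and add. Submodularity of perimeter gives $(H'-H)\Vol(E\setminus F)\le0$, which settles the first case. If $H=H'$, both comparisons are equalities, so $E\cap F$ is $H$-minimizing. Every component of $\partial E$ is unbounded, so it meets $\partial(E\cap F)$. By (R2), $\partial E\subset\overline F$. Thus $E\setminus\overline F$ is bounded by compact components of $\partial F$, and there are none.
\end{proof}

For an open round ball $B\subset S^n$, the \emph{cap} $C_H(B)$ is the region with ideal boundary $\overline B$ bounded by an umbilic $H$-hypersurface. It is $H$-minimizing, because translates of its boundary foliate $\BH^{n+1}$. In the half-space model, with height $z$, the cap over a half-space $\{s<0\}$ is the \emph{wedge} $\{s<cz\}$, where $c=|ds|H/\sqrt{1-H^2}$.

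If $E$ is $H$-minimizing and $\PI E\cap B=\emptyset$, then $E\cap C_{-H}(B)=\emptyset$. To see this, compare $E$ with $C_{H'}(S^n\setminus \overline{B'})$ for $H'>H$ and $B'\Subset B$.

We say that $E$ \emph{spans} an open set $\Omega\subset S^n$ if $\PI E\subset\overline\Omega$ and $\PI E^c\cap\Omega=\emptyset$. Then $E$ contains $C_H(B)$ for $B\subset\Omega$, and misses $C_{-H}(B)$ for $B\cap\overline\Omega=\emptyset$. These \emph{cap conditions} pass to limits. They show that only the wedge spans a half-space, and they give $L=L(H)$ such that
\begin{equation}\label{caps}
\dist(\omega,S^n\setminus\Omega)>Lz\ \Rightarrow\ (\omega,z)\in E,\qquad
\dist(\omega,\Omega)>Lz\ \Rightarrow\ (\omega,z)\in E^c .
\end{equation}
This holds in the half-space model. It also holds in the ball model, where $z$ is the Euclidean distance to $S^n$ and $\omega$ is the radial projection.

Every smooth domain $\Omega$ is spanned by an $H$-minimizing set \cite{To,AR}. One minimizes in large balls, with the cone over $\Omega$ as exterior data, and the comparison above gives the cap conditions in the limit.

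\begin{lem}\label{largest}
For compact $K\subset S^n$ there is a largest $H$-minimizing set $E_K$ with $\PI E_K\subset K$. Consequently $E_K$ is monotone in $K$ and equivariant under isometries.
\end{lem}

\begin{proof}
Let $\Omega_j$ be smooth neighborhoods shrinking to $K$, let $H_j\searrow H$ strictly, and let $E_j$ be $H_j$-minimizing and span $\Omega_j$. By Lemma \ref{compare}, $E_j$ contains every $H$-minimizing $E$ with $\PI E\subset K$. Take a limit of the $E_j$.
\end{proof}

To \emph{blow up} at points $p_i=(\omega_i,z_i)$ means to dilate by $1/z_i$ about $(\omega_i,0)$ in local coordinates and pass to a limit. The limit metric is $z^{-2}(g_0+dz^2)$ on $\BR^n\times(0,\infty)$, for some inner product $g_0$ on $\BR^n$. If $p_i\in\partial E_i$, the limit set has $(0,1)$ on its boundary.

\section{A Handle Principle at Infinity}

We first state two lemmas, which are proved in the appendix.

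\begin{lem}\label{remove}
Let $H<H_0(n)$. Let $K\subset S^n$ be compact, and let $N$ be a properly embedded submanifold of $S^n\setminus K$ of dimension less than $n$. If $E$ is $H$-minimizing and $\PI E\subset K\cup N$, then $\PI E\subset K$.
\end{lem}

Let $0\le k\le n-1$. Fix a smooth domain $A\subset\BR\times\BR^{n-k}$, with coordinates $(s,y)$, obtained from $\{s<0\}\cup\{|y|<1\}$ by filling in the corner within $\{s<1,\ |y|<2\}$. We require its outward conormal to have the form $\alpha\,ds+\beta\,d|y|$, with $\alpha,\beta\ge0$ and $\alpha+\beta=1$.

The \emph{cylinder} is $\BR^k\times\{|y|<1\}\subset\BR^n$. For $k\ge1$ the \emph{skillet} is $\BR^{k-1}\times A\subset\BR^n$. The inner product $g_0$ is arbitrary, and in spanning these domains we impose no condition at $\infty$. Let $\varrho=(|y|^2+z^2)^{1/2}$, and let $\partial_\varrho$ be the radial field in the variables $(y,z)$.

\begin{lem}\label{models}
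Let $H<H_0(n)$. The cylinder and the skillet are each spanned by exactly one $H$-minimizing set, and its boundary is smooth. For the cylinder, $\partial_\varrho$ points strictly outward along this boundary. For the skillet, so does $\partial_s+C^{-1}\partial_\varrho$ for all large $C$, uniformly for $g_0$ in a compact set.
\end{lem}

We now work in the ball model and put $B_h=\{z\ge h\}$. Let $\Omega\subset S^n$ be a smooth domain with boundary $\Gamma$, possibly empty. Choose a tubular neighborhood of $\Gamma$ with fibre coordinate $s$, negative in $\Omega$.

Let $E$ be $H$-minimizing and span $\Omega$. Every blow-up at points of $\partial E$ with $z\to0$ is a wedge. So near infinity $\partial E$ is smooth, with conormal tending to the direction of $ds-c\,dz$. By \eqref{caps}, for small $h$ the hypersurface $\partial E\cap\{z\le h\}$ is a graph over $\Gamma\times(0,h]$ in the direction $\partial_s$. We call this the \emph{collar} of $E$. Sliding along the fibres identifies each slice of the collar with $\Omega$, uniquely up to isotopy.

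Let $D\subset S^n\setminus\Omega$ be a smooth $k$-disk that meets $\Gamma$ transversally, exactly in $\partial D$. Choose coordinates $(x,y)\in\BR^k\times\BR^{n-k}$ near $D$ with $D=\{|x|\le1,\ y=0\}$ and $\Omega=\{|x|>1\}$. Put $s=1-|x|$ there, and let the fibres near $\partial D$ be the rays in $x$. (If $k=0$, then $D$ is a point and $s=1$ near it.) The \emph{standard shell} $Q(\Omega,D)\subset S^n\times[h',h]$ is
\[
(\Omega\times[h',h])\ \cup\ \{|y|^2+(z-h')^2<r^2\},
\]
with $r$ small and the corner rounded. Up to diffeomorphisms fixing the top sphere $\{z=h\}$, it depends only on $\Omega$ and the isotopy class of $D$.

\begin{thm}[Handle Principle at Infinity]\label{handle}
Let $H<H_0(n)$ and $0\le k\le n-1$. Suppose that $\Omega$ is spanned by a unique $H$-minimizing set $E$, and that $\partial E$ is smooth. For every small $h>0$ there are smooth neighborhoods $\Omega_i$ shrinking to $\overline\Omega\cup D$, each spanned by a unique $H$-minimizing set $E_i$, with these properties.
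\begin{enumerate}
\item[(a)] Each $\partial E_i$ is smooth, and $E_i\to E$ smoothly on compact sets.
\item[(b)] For each $i$ and all small $h'$, a diffeomorphism of $S^n\times[h',h]$ takes $Q(\Omega,D)$ to $E_i\cap\{h'\le z\le h\}$. On the top sphere it moves points only along the fibres.
\end{enumerate}
\end{thm}

By passing to complements, we can attach a handle to $E^c$ whenever $-H<H_0(n)$.

\begin{proof}
Let $\Omega_\e$ be the union of $\Omega$ with $\{(s,y)/\e\in A\}$, or with $\{|y|<\e\}$ if $k=0$. For $0<t<\e^2$ let $\Omega_{\e,t}$ be the $t$-neighborhood of $\Omega_\e$. It is smooth for small $\e$. Let $E_\e$ denote any $H$-minimizing set that spans any one of the $\Omega_{\e,t}$.

\medskip
\noindent{\bf Step 1:} \emph{$E_\e\to E$ smoothly on compact sets as $\e\to0$.}

A subsequential limit contains the caps over $\Omega$, and its ideal boundary lies in $\overline\Omega\cup D$. By Lemma \ref{remove} it spans $\Omega$, so it is $E$. Now apply (R1).

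\medskip
\noindent{\bf Step 2:} \emph{Transversality near infinity.}

Let $V$ be the vector field near $\Gamma\cup D$ that equals $(1-s)\partial_s$ near $\Gamma$ and $-x\cdot\partial_x$ near $D$. Fix a small $s_0>0$. Fix $C$ so large that Lemma \ref{models} applies to the inner products at the points of $\partial D$, and that $C>2|c|$ for the wedges along $\Gamma$.

Given a small $h$, put $\delta=h/4$. Choose a cutoff $0\le\chi(\varrho)\le1$ that is $1$ for $\varrho\le\delta$ and $0$ for $\varrho\ge2\delta$. Define
\[
X=V+C^{-1}\chi\,\partial_\varrho\quad\text{on}\quad U=\{|s|\le s_0\}\cup\{s\ge-s_0,\ \varrho\le\delta\}\subset\{z\le h\},
\]
away from the \emph{core} $\{\varrho=0\}$. If $h$ is small, $\partial E\cap\{z\le h\}$ lies in $\{|s|<s_0/2\}$, and $X$ points strictly outward along it.

By Step 1 and \eqref{caps}, for small $\e$ the set $E_\e$ contains the \emph{entrance} $\{s=-s_0\}$ of $U$ and a tube of radius comparable to $\e$ about the core. Its closure misses the \emph{exit}
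\[
\{s=s_0,\ \varrho\ge\delta\}\cup\{s\ge s_0,\ \varrho=\delta\},
\]
where we count points outside the chart as having $\varrho>\delta$. Outside $U$, the set $E_\e\cap\{z\le h\}$ agrees with $\Omega\times(0,h]$.

We claim that there is $c_0>0$ such that, for small $\e$, the hypersurface $\partial E_\e\cap\{z\le h\}$ is smooth and $\nu(X)\ge c_0$ on it. Here $\nu$ is the outward unit conormal in the product metric.

Otherwise there are $\e_i\to0$ and points $p_i\in\partial E_{\e_i}$ that are singular or have $\limsup\nu(X)\le0$. By Step 1 their heights $z_i$ tend to $0$. Blow up at $p_i$. By (R1), it suffices to show that the limit is smooth and that the limit of $X(p_i)$ points strictly out of it. After passing to a subsequence there are three cases.

\emph{(i) $z_i/\e_i\to\infty$.} The rescaled handle collapses into a $k$-plane, or disappears. The limit has nonempty boundary, so by Lemma \ref{remove} the rescalings of $\Omega$ converge to a half-space and the limit is the wedge over it. On this wedge, $(ds-c\,dz)(X)\ge1-|c|/C>1/2$.

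\emph{(ii) $z_i/\e_i$ has a finite positive limit.} The rescaled domains converge to a skillet, a cylinder, or a half-space coming from $\Omega$. The half-space is treated as in (i). For the skillet, $X$ tends to $\partial_s+C^{-1}\partial_\varrho$, and Lemma \ref{models} applies. For the cylinder it applies too, since $V$ is tangent to the limit, which is invariant under translations in $x$.

\emph{(iii) $z_i/\e_i\to0$.} The limit is a wedge, with conormal proportional to $\alpha\,ds+\beta\,d|y|-c'\,dz$. In the chart $|y(p_i)|\ge\e_i/2$, so $\partial_\varrho$ becomes horizontal. Moreover $s(p_i)\to0$ if $\alpha>0$, and $\chi(p_i)=1$ if $\beta>0$. So this conormal takes the value $\alpha+\beta/C>0$ on $X$.

This proves the claim. Together with Step 1, it shows that all of $\partial E_\e$ is smooth.

\medskip
\noindent{\bf Step 3:} \emph{The shell is standard.}

Fix a small $\e$. Replace $z$ by $z-h'$ in the definitions of $\varrho$, $U$ and $X$. The new field is tangent to both boundary spheres of $S^n\times[h',h]$. Since $\varrho$ is bounded below on $\partial E_\e$, the conclusions of Step 2 persist for small $h'$.

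Along an orbit of $X$, both $s$ and $\varrho$ are nondecreasing. The first has speed at least $1-s_0$ where $|s|\le s_0$, and the second has speed $1/C$ where $\varrho\le\delta$. So every orbit in $U$ runs in finite time from the entrance or the core to the exit.

Both $E_\e$ and $Q(\Omega,D)$, taken with $r<\delta$, contain the entrance and a neighborhood of the core, and miss the exit. The field $X$ points strictly outward along both boundaries. Hence each orbit crosses each boundary exactly once. Moving points along the orbits gives the diffeomorphism in (b).

\medskip
\noindent{\bf Step 4:} \emph{Uniqueness.}

Fix a small $\e$. If $t<t'$, then by Lemma \ref{compare} every minimizer spanning $\Omega_{\e,t}$ lies in every minimizer spanning $\Omega_{\e,t'}$. For each $t$ with two distinct minimizers, take their symmetric difference. These sets have positive volume and are pairwise disjoint, so there are only countably many such $t$. Choose any other $t$, and let $\e\to0$.
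\end{proof}

The range of $H$ in Theorem \ref{handle} is sharp.

\begin{prop}\label{sharp}
Let $H_0(n)\le H<1$, and let $\Omega$ contain the ideal boundary of a hyperplane $\Pi$. Then every $H$-minimizing set $E$ spanning $\Omega$ contains $\{\tanh\dist(\cdot,\Pi)<H_0(n)\}$.
\end{prop}

\begin{proof}
In the half-space model let $\Pi=\{y=0\}$. Let $S$ be the region $S_{H_0(n)}$ of the appendix. It has bounded height, its boundary has mean curvature $H_0(n)$, and $\PI S=\PI\Pi$. Since $E$ contains a neighborhood of $\PI\Pi$, the dilates $\lambda S$ lie in $E$ for small $\lambda$.

As $\lambda$ increases, a first contact with $\partial E$ would occur at a point of $\BH^{n+1}$. The maximum principle would give $H=H_0(n)$ and $\partial(\lambda S)\subset\partial E$. This is impossible, since $\PI S\subset\Omega$. So $E$ contains all the $\lambda S$, and their union is the stated tube.
\end{proof}

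In particular, take $\Omega$ to be a small ball centered on $\PI\Pi$, and let $D=\PI\Pi\setminus\Omega$. For $H\ge H_0(n)$, conclusion (a) fails for every choice of the neighborhoods $\Omega_i$.

\section{The Construction of Properly Embedded $H$-hypersurfaces}

\begin{thm}\label{construct}
Let $M=\partial P\subset\BR^{n+1}$ be in ribbon position. Suppose that $|H|<H_0(n)$, or that $0\le H<1$ and the position is one-sided. Then there is a diffeomorphism $\Phi:\BR^{n+1}\to\BH^{n+1}$ such that $\Phi(P)$ is $H$-minimizing.
\end{thm}

\begin{proof}
After a small isotopy the critical values are distinct. Exhaust $\BR^{n+1}$ by closed balls $\BB_0\subset\BB_1\subset\cdots$ centered at the origin, with boundaries transverse to $M$. Arrange that $\BB_0\subset P$ and that each shell $\BB_{j+1}\setminus\BB_j$ contains at most one critical point.

We recall the embedded Morse theory of such a shell (compare \cite{BP}). If it has no critical point, it is a product. At a critical point of index $k$, consider the side of $M$ into which the radial vector points. In Morse coordinates this side is $\{t>|y|^2-|x|^2\}$, where $x\in\BR^k$ and $t$ is the radius minus the critical value. Its intersection with the shell is therefore a standard shell, up to a diffeomorphism fixing $\partial\BB_j$. The attaching disk $D_j\subset\partial\BB_j$ comes from $\{y=0\}$.

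Ribbon position means that $k\le n-1$. In the one-sided case, the side in question is always the complement of $P$, and $-H\le 0<H_0(n)$. So under either hypothesis Theorem \ref{handle} applies to the side that receives the handle.

We construct the following data inductively:
\begin{itemize}
\item a smooth domain $\Omega_j$, spanned by a unique $H$-minimizing set $E_j$, with $\partial E_j$ smooth;
\item a height $h_j$ below which $E_j$ is a collar;
\item a diffeomorphism $\Phi_j:\BB_j\to B_{h_j}$ taking $P\cap\BB_j$ onto $E_j\cap B_{h_j}$.
\end{itemize}
We start with $\Omega_0=S^n$ and $E_0=\BH^{n+1}$. By stretching the collar we may lower $h_j$ at will, changing $\Phi_j$ only outside $\BB_{j-1}$. In particular we may take $h_j<2^{-j-2}$.

If the next shell has no critical point, let $E_{j+1}=E_j$ and extend $\Phi_j$ by the product structures.

Otherwise, carry $D_j$ to a disk $D\subset S^n$ by $\Phi_j$ and the collar identification. Apply Theorem \ref{handle} to $D$ and to $E_j$ or $E_j^c$, and lower $h_j$ to the height $h$ used there. Let $E_{j+1}$ be a late term of the resulting sequence, or its complement, respectively. By (a), a diffeomorphism $\psi_j$ of $B_{h_j}$, as close to the identity as we wish, takes $E_j\cap B_{h_j}$ to $E_{j+1}\cap B_{h_j}$. By (b), the shell of $E_{j+1}$ between $h_j$ and a small $h_{j+1}$ is standard, with attaching disk isotopic to $\psi_j\Phi_j(D_j)$. Hence $\psi_j\circ\Phi_j$ extends over $\BB_{j+1}$ to the required map $\Phi_{j+1}$.

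In either case $\Phi_{j+1}|_{\BB_j}$ can be made as close as we wish to $\Phi_j$, after $h_j$ and $\Phi_j$ have been fixed. So we can arrange that the $\Phi_j$ converge smoothly on compact sets to a map $\Phi$, and that each $\Phi|_{\BB_j}$ is an embedding whose image contains $B_{2h_j}$. Then $\Phi$ is a diffeomorphism onto $\BH^{n+1}$. The set $\Phi(P)$ is the limit of the $E_j$, so it is $H$-minimizing by (R1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Theorem \ref{construct}. Conversely, let $\Sigma\subset\BH^{n+1}$ be properly embedded, with mean curvature in $[-1,1]$. The distance $r$ from a generic point is a Morse function on $\Sigma$. At a local maximum the mean curvature would have absolute value at least $\coth r>1$. So normal coordinates put $\Sigma$ in ribbon position.

Finally, by \cite{MW} every connected open orientable surface has a proper minimal embedding in $\BH^3$. This embedding is ribbon by the preceding paragraph.
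\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Exchanging the two sides changes the sign of $H$, so the first assertion follows from Theorem \ref{construct}. The set $U$ carries a strictly subharmonic exhaustion function \cite{GW}. A small perturbation gives a proper Morse function $f:U\to(1,\infty)$ with no local maximum. The radial graph $\{f(\omega)\omega:\omega\in U\}$ is properly embedded, diffeomorphic to $U$, and in one-sided ribbon position.
\end{proof}

\section{Stable $H$-surfaces with $H$ Close to $1$}

Here \emph{stable} means that $\int|\nabla f|^2\ge\int(\kappa_1^2+\kappa_2^2-2)f^2$ for all compactly supported $f$, where $\kappa_1,\kappa_2$ are the principal curvatures.

\begin{lem}\label{curvature}
On a complete two-sided stable $H$-surface immersed in $\BH^3$, with $|H|<1$,
\[
Y:=\frac{(\kappa_1-\kappa_2)^2}{4(1-H^2)}\le14 .
\]
\end{lem}

\begin{proof}
Multiply the induced metric by $1-H^2$, as in the Lawson correspondence. The Gauss curvature becomes $-1-Y$, and the Jacobi operator becomes $\Delta+2Y-2$. Since the Hopf differential is holomorphic,
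\[
\Delta Y=\frac{|\nabla Y|^2}{Y}-4Y(1+Y)\qquad\text{where }Y>0 .
\]
By \cite{FS} there is a positive Jacobi field $e^v$. Put $c=3/4$ and
\[
G=|\nabla v|^2,\qquad \mu=-\Delta v=G+2Y-2,\qquad Z=G+cY .
\]
We show that $\sup Z<21/2$, which implies the lemma.

The second fundamental form of a complete stable $H$-surface is bounded \cite{RST}. Harnack and Schauder estimates then bound $G$. Take points where $Z$ tends to its supremum, move them to a fixed point by isometries, normalize $v$ there, and pass to a limit of local graphs. Thus we may assume that $Z$ attains its maximum, and that this maximum is at least $21/2$. We claim that at the maximum point
\begin{equation}\label{bochner}
0\ \ge\ \tfrac12\Delta Z\ \ge\ \mu^2-(1+Y)(Z+cY)-\frac{2Y(Z-c)^2}{cZ}.
\end{equation}

Suppose first that $G,Y>0$, and let $\tau=\langle\nabla Y,\nabla v\rangle/G$. We have $\nabla G=-c\nabla Y$. So in an orthonormal frame with first vector along $\nabla v$, the diagonal entries of $\nabla^2v$ are $-c\tau/2$ and $-\mu+c\tau/2$. Also $\nabla\Delta v=(c-2)\nabla Y$ and $|\nabla Y|^2\ge\tau^2G$. The Bochner formula gives
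\begin{align*}
\tfrac12\Delta Z&\ge\mu^2-c\mu\tau+\tfrac12c^2\tau^2-(1+Y)G+(c-2)\tau G+\frac{c\tau^2G}{2Y}-2cY(1+Y)\\
&=\mu^2-(1+Y)(Z+cY)-2(Z-c)\tau+\frac{cZ}{2Y}\tau^2 .
\end{align*}
Minimizing over $\tau$ gives \eqref{bochner}.

If $Y=0$, then $\nabla Y=0$ and $\Delta Y\ge0$, and the same computation works with $\tau=0$. If $G=0$, then $\nabla Y=0$ and $|\nabla^2v|^2\ge\mu^2/2$. This gives the lower bound $\mu^2/2-2cY(1+Y)$, which in this case equals the right side of \eqref{bochner}.

Substituting $\mu=Z-2+5Y/4$, the right side of \eqref{bochner} becomes
\[
\frac{13}{16}Y^2-\Big(\frac{7Z}{6}+\frac74+\frac{3}{2Z}\Big)Y+(Z-1)(Z-4).
\]
For $Z\ge21/2$ the discriminant of this quadratic in $Y$ is at most
\[
\Big(\frac{7Z}6+\frac{53}{28}\Big)^2-\frac{13}4(Z-1)(Z-4).
\]
This expression is decreasing for $Z\ge21/2$, and at $Z=21/2$ it equals $(99/7)^2-3211/16<0$. So the quadratic is positive, which contradicts \eqref{bochner}.
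\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Let $\Sigma$ be the surface and $E$ its mean convex side. Since $\Sigma$ is connected, so is $E$. The inequality $H\ge13/15$ is equivalent to $14(1-H^2)\le(1+H)^2$. So Lemma \ref{curvature} gives
\[
\kappa_i\ge H-\sqrt{14(1-H^2)}\ge-1 .
\]

Let $r$ be the distance from a generic point of $E$. It is a Morse function on $\Sigma$ with no local maximum. Consider the sets $\overline E\cap\{r\le t\}$, which are balls for small $t$. Their homotopy type changes only at critical points of $r|_\Sigma$ where $\nabla r$ points into $E$. There it changes by attaching a cell whose dimension is the index. At such a point the Hessian of $r|_\Sigma$ has eigenvalues $\coth r+\kappa_i>0$, so the cell is a new component.

Components therefore never merge. As $E$ is connected, there are no such critical points. Hence $\Sigma$ is in one-sided ribbon position, and $H_1(E)=0$.

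If $\Sigma$ had positive genus, it would contain closed curves $\alpha,\beta$ that cross exactly once. Push $\alpha$ into $E$ and into $E^c$, to get $\alpha^+$ and $\alpha^-$. Their linking numbers with $\beta$ differ by one. But $\alpha^+$ bounds in $E$, which is disjoint from $\beta$. Also $\beta$ bounds in $\overline E$, which is disjoint from $\alpha^-$. So both linking numbers vanish, a contradiction.
\end{proof}

\section{Final Remarks}

The argument of \cite{Co} produces genus by attaching bridges to both sides of the surface. Its appendix asserts that connected minimizing $H$-strips exist for all $|H|<1$, by analogy with the area comparison for $H=0$. On the mean convex side, the width of the invariant strip is a positive multiple of $w_2(H)$, which is positive only for $H<H_0$. By Proposition \ref{sharp}, for $H\ge H_0$ an arbitrarily thin bridge on that side can change the minimizer by a definite amount. The application of this bridge principle in \cite{Hc} also needs a restriction on $H$. The results of \cite{Co} for $H=0$ are not affected by this issue.

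In $\BH^3$ we have classified the connected minimizing $H$-surfaces up to isotopy for $0\le H<H_0$ and for $13/15\le H<1$. We expect positive genus to be impossible for all $H\ge H_0$, but we have not proved this. We also do not know which surfaces occur as \emph{unstable} properly embedded $H$-surfaces when $H\ge H_0$.

For $H\ge1$, the only complete noncompact stable $H$-surfaces in $\BH^3$ are horospheres \cite{Si}. Higher dimensions are different. For $n\ge3$, Gaia, Mazzeo and Miranda \cite{GMM} construct properly embedded stable $H$-hypersurfaces with infinitely many ends, for all $H$ near $1$.

\section{Appendix: $H$-strips and $H$-skillets}

We use the half-space model and only the results of Section 2.

\subsection*{Strips}
Write points of $\BR^n$ as $(a,y)\in\BR^{n-1}\times\BR$, in orthonormal coordinates. The hypersurfaces invariant under translations in $a$ are classical \cite{dCD,Go}. If $\theta(z)$ is the vertical component of the outward Euclidean unit normal, the mean curvature is given by $nH=z\theta'-n\theta$. The function $\theta$ of \eqref{width} solves this equation. Put
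\[
\varphi_H(z)=\int_z^1\frac{\theta}{\sqrt{1-\theta^2}},\qquad S_H=\{|y|<\varphi_H(z),\ 0<z<1\}.
\]
The function $\varphi_H$ is strictly concave, with
\[
\varphi_H(1)=0,\qquad\varphi_H(0)=w_n(H),\qquad\varphi_H'(0)=H/\sqrt{1-H^2}.
\]

Since $\theta$ decreases with $H$, the function $w_n$ is strictly decreasing. It is positive at $H=0$. It tends to $-\infty$ as $H\to1$, because $z^{-n/2}$ is not integrable at $0$. So $H_0(n)$ is well defined. For $n=2$, the substitution $z=\cos\phi$ gives
\[
w_2=\frac{2\mathbf E(m)-\mathbf K(m)}{2\sqrt m},\qquad m=\frac{1+H}2,
\]
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with parameter $m$. The zero is $m=0.8261\ldots$.

For $H\le H_0(n)$, the boundary $\partial S_H$ is a smooth embedded $H$-hypersurface. For $H<H_0(n)$ its dilates foliate $\BH^{n+1}$, because $S_H$ is convex and has a base of positive width.

\begin{lem}\label{thin}
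Let $H<H_0(n)$. There is a constant $C_H$ such that every $H$-minimizing $E$ with $\PI E\subset\{|y|\le b\}\cup\{\infty\}$ lies in $\{z\le C_Hb\}$. In particular $E$ is empty if $b=0$.
\end{lem}

\begin{proof}
By Lemma \ref{largest} we may assume that $E$ is the largest such set. It is then invariant under translations in $a$. The caps give $E\subset\{|y|\le b+Lz\}$.

Fix $H'\in(H,H_0(n))$, and let $S$ be the dilate of $S_{H'}$ whose base has half-width $b'>b$. The outward unit normal of the foliation by dilates has divergence $nH'$. Let $\mathcal U=E\setminus\overline S$, a set on which $z$ is bounded below. Let $\mathcal B_R=\{|a|_\infty<R,\ z<R\}$.

Apply the divergence theorem on $\mathcal U\cap\mathcal B_R$, and compare $E$ with $E\setminus(\mathcal U\cap\mathcal B_R)$. For almost all $b'$ and $R$, with $|\cdot|$ denoting area, we obtain
\begin{align*}
nH'\Vol(\mathcal U\cap\mathcal B_R)&\le\Per(E;\mathcal B_R\setminus\overline S)-|E\cap\partial S\cap\mathcal B_R|+|\mathcal U\cap\partial\mathcal B_R|,\\
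-nH\Vol(\mathcal U\cap\mathcal B_R)&\le-\Per(E;\mathcal B_R\setminus\overline S)+|E\cap\partial S\cap\mathcal B_R|+|\mathcal U\cap\partial\mathcal B_R|.
\end{align*}
Adding these gives
\[
n(H'-H)\Vol(\mathcal U\cap\mathcal B_R)\le2|\mathcal U\cap\partial\mathcal B_R|=O(R^{n-2}\log R).
\]
If $\mathcal U$ were nonempty, translation invariance would make the left side at least a positive multiple of $R^{n-1}$. So $E\subset\overline S$, and we may take $C_H=1/w_n(H')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{remove}]
Suppose that $q\in N\cap\PI E$. Near $q$, the points of $E$ at height $z$ lie within $Lz$ of $N$. Hence some points of $\partial E$ tend to $q$. Blowing up at them gives a nonempty $H$-minimizing set whose ideal boundary lies in the closure of a hyperplane. This contradicts Lemma \ref{thin}.
\end{proof}

\subsection*{Cylinders and skillets}

\begin{proof}[Proof of Lemma \ref{models}]
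Let $\Omega$ be the cylinder or the skillet, and let $E^+=E_K$ for $K=\overline\Omega\cup\{\infty\}$. The set $E^+$ contains the caps over $\Omega$, so it spans $\Omega$. It also contains every minimizer $E$ that spans $\Omega$.

\medskip
\noindent{\bf Step 1:} \emph{$\partial E^+$ is smooth.}

Let $\mathcal O=\{|y|<1\}$ for the cylinder, and $\mathcal O=\{s<0,\ |y|<1\}$ for the skillet. Every contraction about a point $q\in\mathcal O$ maps $K$ into $K$. By Lemma \ref{largest} it maps $E^+$ into $E^+$. At a point $p$ of positive height, the directions $q-p$ fill an open cone. So $\partial E^+$ is locally a Lipschitz graph, and it is smooth by (R2).

The outward conormal satisfies $\nu(p-q)\ge0$ for all $q\in\mathcal O$. Since $\mathcal O$ is open,
\begin{equation}\label{star}
\nu(p-q)>0\qquad(p\in\partial E^+,\ q\in\mathcal O).
\end{equation}
For the cylinder this gives $\nu(\partial_\varrho)>0$.

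To prove uniqueness, fix $q\in\mathcal O$ with $y=0$, and with $s=-1$ for the skillet. Let $F_\lambda$ be the image of $E^+$ under the contraction about $q$ with factor $\lambda\in(0,1)$. These sets increase with $\lambda$. Let $\lambda_*$ be the supremum of those $\lambda$ with $F_\lambda\subset E$, or $0$ if there are none. We must show that $\lambda_*=1$.

Suppose that $\lambda_*<1$. Choose $\lambda_i\searrow\lambda_*$ and $p_i\in F_{\lambda_i}\setminus E$. The contracted domains stay a positive distance from $\BR^n\setminus\Omega$. So by \eqref{caps} the heights of the $p_i$ are bounded below.

\medskip
\noindent{\bf Step 2:} \emph{Uniqueness for the cylinder.}

By \eqref{caps} and Lemma \ref{thin},
\[
\{\varrho<\varrho_0\}\subset E\subset E^+\subset\{\varrho<\varrho_1\}
\]
for some $\varrho_0,\varrho_1>0$. Hence $\lambda_*>0$. After translations along $\BR^k$, which preserve $E^+$, we get limits $p_i\to p$ and $E\to E'$. The set $E'$ spans $\Omega$ and contains $F_{\lambda_*}$, and the two boundaries touch at $p$. By (R2), a component of $\partial F_{\lambda_*}$ lies in $\partial E'$. The ideal boundaries of these two hypersurfaces meet at most at $\infty$. This contradicts (R3).

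\medskip
\noindent{\bf Step 3:} \emph{Uniqueness for the skillet.}

Let $W$ be the wedge over $\{s<0\}$. Under rescaling at points with $z\to\infty$, the handle collapses into a $k$-plane or disappears. By Lemma \ref{remove}, the sets $E$, $F_\lambda$ and $W$ then have the same limits. So at heights $z\ge T$, with $T$ large and independent of $\lambda$, both $E$ and $F_\lambda$ are small $C^2$ perturbations of $W$ in the hyperbolic metric. The perturbations tend to $0$ as $z\to\infty$. In particular the principal curvatures there lie in $(-1,1)$.

We claim that $F_\lambda\cap\{z\le2T\}\subset E$ implies $F_\lambda\subset E$. Otherwise $\dist(\cdot,E)$ has a small positive supremum $d$ on $F_\lambda$, approached at bounded heights above $2T$. After horizontal translations and passage to a limit, the supremum is attained. Then the outer parallel hypersurface of $\partial E$ at distance $d$ touches $\partial F_\lambda$ from outside. Under outward parallel displacement the principal curvatures satisfy $\kappa'=1-\kappa^2>0$. So this hypersurface has mean curvature greater than $H$, contrary to the maximum principle.

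We may therefore choose the $p_i$ with heights at most $2T$. Translate horizontally so that $p_i\to p$, $F_{\lambda_i}\to F'$ and $E\to E'$. Then $p\in\overline{F'}\setminus E'$. There are three cases.

\emph{(i) $\lambda_*=0$.} By Lemma \ref{remove}, $F'$ lies in the limit of the translated wedges over $\{s<-1\}$. The set $E'$ contains the limit of the translates of $W$. So $\overline{F'}\subset E'$, a contradiction.

\emph{(ii) $\lambda_*>0$, and the $(s,y)$ coordinates of the $p_i$ are unbounded.} After passing to a subsequence, $F'$ and $E'$ span strictly nested parallel half-spaces or strictly nested coaxial cylinders. By Step 2 and \eqref{star}, again $\overline{F'}\subset E'$.

\emph{(iii) $\lambda_*>0$, and those coordinates are bounded.} Only translations along $\BR^{k-1}$ are needed. So $F'=F_{\lambda_*}\subset E'$, and the boundaries touch at $p$. This is impossible, as in Step 2.

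\medskip
\noindent{\bf Step 4:} \emph{Transversality for the skillet.}

By \eqref{star}, $\nu\big((s-\sigma)\partial_s+\varrho\,\partial_\varrho\big)>0$ for all $\sigma<0$. Hence $\nu(\partial_s)\ge0$ everywhere, and $\nu(C\partial_s+\partial_\varrho)>0$ wherever $s<C\varrho$. It remains to show that $\nu(\partial_\varrho)>0$ where $s\ge C\varrho$, if $C$ is large.

Otherwise there are points $p_i\in\partial E^+$ with $s_i/\varrho_i\to\infty$ and $\nu(\partial_\varrho)\le0$. We allow $g_0$ to vary in a compact set along this sequence. Since $\varrho$ is bounded below on $\partial E^+$, we have $s_i\to\infty$. Blow up at $p_i$. The half-space $\{s<0\}$ disappears, because $s_i/z_i\to\infty$.

By Lemma \ref{thin}, the heights $z_i$ are bounded. So the limit spans a cylinder or, if $z_i\to0$, a half-space tangent to a cylinder. In both cases $\nu(\partial_\varrho)>0$ in the limit, a contradiction.
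\end{proof}

\end{document}
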